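\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Limited magnitude error balls $\mathcal{B}(n,t,k_+,k_-)$ with $t\ge2$ lattice tile $\mathbb{Z}^n$ in only finitely many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear perfect codes for the limited magnitude error channel correspond to lattice tilings of $\Z^n$ by the balls $\cB(n,t,k_+,k_-)$. We prove that for every $t\ge2$ and every choice of magnitudes, such a tiling exists in only finitely many dimensions $n$. The main case is that of symmetric errors, $k_+=k_-$, where finiteness was previously known only for $\cB(n,2,1,1)$.
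\end{abstract}

\begin{IEEEkeywords}
Lattice tiling, perfect code, limited magnitude errors, character sums.
\end{IEEEkeywords}

\section{Introduction}
A flash memory stores a vector of integers, and a typical error moves a few of its entries by a small amount \cite{CSBB10}. If at most $t$ entries change, each rising by at most $k_+$ or falling by at most $k_-$, then the error belongs to the ball
\[
\cB(n,t,k_+,k_-)=\{\mathbf{x}\in\Z^n:\ -k_-\le x_i\le k_+\text{ for all }i,\ \wt(\mathbf{x})\le t\}.
\]
Here $\wt$ is the Hamming weight, $k_+\ge k_-\ge0$ and $k_+\ge1$. A code for this channel is perfect when the balls around its codewords tile $\Z^n$, and it is linear when its codewords form a lattice. The basic problem is to decide for which parameters a lattice tiling exists \cite[Problem~1]{LTWZ25}.

For $t=1$ this is the classical problem of tiling by crosses, semi-crosses and quasi-crosses \cite{SS94,S12}. It can have solutions in infinitely many dimensions: Hamming codes provide them whenever $k_++k_-+1$ is prime. For $2\le t<n$ few tilings are known. The ball $\cB(n,n-1,k,0)$ always lattice tiles \cite{S90,BE13}. Wei and Schwartz \cite{WS22} obtained lattice tilings by $\cB(2t+1,t,1,0)$, $\cB(23,3,1,0)$, $\cB(11,2,2,0)$ and $\cB(11,2,1,1)$ from the repetition and Golay codes.

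Nonexistence in all large dimensions has so far been proved only for two errors. The balls $\cB(n,2,1,0)$ and $\cB(n,2,2,0)$ were settled in \cite{WS22}, and $\cB(n,2,1,1)$ was settled by Zhang, Lian and Ge \cite{ZLG23}. Guan, Wei and Xiang \cite{GWX25} excluded $\cB(n,2,k,k-1)$ for large $n$. Leung, Tao, Wang and Zhang \cite{LTWZ25} completed that family, settled $\cB(n,2,3,0)$, and excluded large $n$ when $t=2$, $k_+>k_-$ and $k_++k_-+1$ is composite. For the symmetric balls $\cB(n,t,k,k)$, Xiao \cite{X26} recently found congruence obstructions. For $2\le t\le 10$ and $k\le10$, his computations rule out between $4.99\%$ and $76.69\%$ of all dimensions, depending on $(t,k)$.

In this paper we treat all numbers of errors $t\ge2$ and all magnitudes.

\begin{theorem}\label{mainthm}
Let $t\ge2$, $k_+\ge k_-\ge0$ and $k_+\ge1$. There is an integer $n_0=n_0(t,k_+,k_-)$ such that $\Z^n$ has no lattice tiling by $\cB(n,t,k_+,k_-)$ for any $n\ge n_0$. If $k_+>k_-$ or $t=2$, then $n_0$ is effectively computable.
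\end{theorem}

A linear perfect code over $\Z/m\Z$ with $m>k_++k_-$ lifts to a lattice tiling of $\Z^n$. The theorem therefore bounds the length of such codes independently of the alphabet size $m$. It does not list the tilings in dimensions below $n_0$, and it does not cover non-lattice tilings.

Section~\ref{pre} recalls the group description of lattice tilings and collects the arithmetic facts that we need. Section~\ref{mainsec} contains the proof of Theorem~\ref{mainthm}.

\section{Preliminaries}\label{pre}
We write abelian groups additively. For a finite abelian group $G$ and an integer $m$, let
\[
G[m]=\{g\in G:\ mg=0\}.
\]
Thus $G[0]=G$, $|G[m]|\,|mG|=|G|$ and $|G[mm']|\le|G[m]|\,|G[m']|$. The number of characters $\chi$ of $G$ with $\chi^m=1$ equals $|G[m]|$. We use the standard description of lattice tilings.

\begin{theorem}[\cite{HA12}]\label{tilinggroup}
A finite set $\cB\subset\Z^n$ lattice tiles $\Z^n$ if and only if some homomorphism $\phi$ from $\Z^n$ to a finite abelian group $G$ maps $\cB$ bijectively onto $G$.
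\end{theorem}

For a finite set $P$ of primes and a nonzero integer $m$, let $[m]_P$ be the largest divisor of $m$ whose prime factors all lie in $P$. The first part of the next theorem is due to Gross and Vincent \cite{GV13}. The second is a consequence of the $p$-adic Thue--Siegel--Roth theorem, recorded by Bugeaud, Evertse and Gy\H{o}ry. Both parts can be found in \cite{BEG18}.

\begin{theorem}\label{spart}
Let $h\in\Z[X]$ and let $P$ be a finite set of primes.
\begin{enumerate}
\item[(1)] If $h$ has at least two distinct complex roots, then there are effectively computable $c,\delta>0$ such that $[h(n)]_P\le c|h(n)|^{1-\delta}$ for all $n\in\Z$ with $h(n)\neq0$.
\item[(2)] If $h$ has degree $r\ge2$ and no multiple root, then for every $\varepsilon>0$ there is $c>0$ such that $[h(n)]_P\le c|h(n)|^{1/r+\varepsilon}$ for all $n\in\Z$ with $h(n)\neq0$.
\end{enumerate}
\end{theorem}

Put $\kappa=k_++k_-$. Then $|\cB(n,t,k_+,k_-)|=V(n)$, where
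\[
V(X)=\sum_{j=0}^{t}\kappa^j\binom{X}{j},\qquad t!\,V(X)\in\Z[X].
\]
The next lemma allows us to apply Theorem~\ref{spart} to $V$. Its second part adapts Coleman's Newton polygon argument for the truncated exponential series \cite{C87}.

\begin{lemma}\label{roots}
Let $t\ge2$.
\begin{enumerate}
\item[(1)] $V$ has at least two distinct complex roots.
\item[(2)] If $\kappa$ is even, then $V$ has no multiple root. It has at most one rational root, and none if $t$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $V=c(X-r)^t$. Then $r$ is rational. Since $V(j)=(\kappa+1)^j$ for $j=0,1,2$, we have $V(0)V(2)=V(1)^2$, so $|r(r-2)|=(r-1)^2$. This forces $(r-1)^2=1/2$, a contradiction.

(2) Let $\Z_2$ denote the $2$-adic integers. As $\kappa$ is even,
\[
U(z)=\frac{\log(1+\kappa z)}{\kappa z}=\sum_{m\ge1}\frac{(-\kappa z)^{m-1}}{m}\in1+z\Z_2[[z]].
\]
Now $V(X)$ is the coefficient of $z^t$ in $(1+\kappa z)^X/(1-z)$, and $(1+\kappa z)^X=\exp(\kappa XzU(z))$. Hence
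\[
V(Y/\kappa)=\sum_{i=0}^{t}\gamma_i\frac{Y^i}{i!},
\]
where $\gamma_i\in\Z_2$ is the sum of the coefficients of $1,z,\dots,z^{t-i}$ in $U(z)^i$.

Write $t=2^{m_1}+\dots+2^{m_r}$ with $m_1>\dots>m_r$, and put $t_0=0$ and $t_j=2^{m_1}+\dots+2^{m_j}$. We have $\gamma_0=1$. For $j\ge1$, the number $t_j$ is divisible by $2^{m_j}$, so $U^{t_j}\equiv1$ modulo $(2,z^{2^{m_j}})$. Since $t-t_j<2^{m_j}$, it follows that $\gamma_{t_j}$ is a unit.

Let $s(i)$ be the binary digit sum of $i$. The $2$-adic valuation of $\gamma_i/i!$ is at least $s(i)-i$, with equality when $i=t_j$. Moreover $s(t_j)=j$, and $s(i)\ge j$ for $t_{j-1}<i\le t_j$. The Newton polygon of $V(Y/\kappa)$ therefore has vertices $(t_j,j-t_j)$. Its $j$-th side has horizontal length $2^{m_j}$ and slope $2^{-m_j}-1$. The denominator of this slope equals the length, so each side corresponds to an irreducible factor over $\mathbb{Q}_2$. Thus $V$ is a product of irreducible polynomials over $\mathbb{Q}_2$ of the distinct degrees $2^{m_1},\dots,2^{m_r}$. The assertions follow.
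\end{proof}

\section{Proof of the main theorem}\label{mainsec}
We use two ideas from earlier work. For $k_+>k_-$ we look for collisions among error vectors with entries slightly outside the allowed range, as Leung et al.\ \cite{LTWZ25} did for $t=2$. For $k_+=k_-$ we partition the single errors around a point according to the tiles that they reach, and add up this partition in the quotient group. This device comes from the proof of the lattice Golomb--Welch conjecture by Chen, Huang and Luo \cite{CHL26}, which also uses character estimates and the kernels $G[m]$. There it is combined with congruences modulo $t+1$ and integer moment inequalities. In our setting the corresponding congruence involves weights that range from $1$ to $k$, and we replace the moment inequalities by a bound for the number of solutions of linear equations.

Here is an outline. We first show that a linear equation in $s<2t$ generators of $G$ has $o(n^t)$ solutions, unless its coefficients annihilate a large subgroup. Theorem~\ref{spart} limits the size of such subgroups. This quickly settles the asymmetric case. In the symmetric case we attach to each $g\in G$ a number $N(g)$, whose average tends to $t$, and a linear equation with $t+N(g)$ terms. Hence $N(g)\ge t$ for almost all $g$, and so $N(g)=t$ for almost all $g$. For a positive proportion of the elements $g$ the equation can then be shortened by one term, which leads to a contradiction.

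Fix $t\ge2$, $k_+$ and $k_-$, and suppose that $\cB=\cB(n,t,k_+,k_-)$ lattice tiles $\Z^n$ for infinitely many $n$. Asymptotic notation refers to $n\to\infty$ through these values. Implied constants may depend on $t$, $k_+$ and $k_-$, and ``bounded'' means bounded independently of $n$. Let $G$ and $\phi$ be as in Theorem~\ref{tilinggroup}, so that
\begin{equation}\label{order}
|G|=V(n)=\kappa^t\binom nt+O(n^{t-1}).
\end{equation}
Let $\mathbf{e}_1,\dots,\mathbf{e}_n$ be the standard basis of $\Z^n$, and put
\[
a_i=\phi(\mathbf{e}_i),\qquad J=\{u\in\Z:\ -k_-\le u\le k_+,\ u\ne0\},\qquad T=\{ua_i:\ u\in J,\ 1\le i\le n\}.
\]
Then $|T|=\kappa n$. For a character $\chi$ of $G$, write $\chi(T)=\sum_{w\in T}\chi(w)$.

\begin{lemma}\label{charbound}
$|\chi(T)|=O(\sqrt n)$ uniformly for all nontrivial characters $\chi$.
\end{lemma}
\begin{proof}
Put $y_i=\sum_{u\in J}\chi(ua_i)$. Let $\sigma_j$ and $\pi_j$ be the $j$-th elementary symmetric polynomial and the $j$-th power sum of $y_1,\dots,y_n$. Then $\pi_1=\chi(T)$, and
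\[
\sigma_0+\sigma_1+\dots+\sigma_t=\sum_{\mathbf{x}\in\cB}\chi(\phi(\mathbf{x}))=0.
\]
For $2\le l\le t$ we have $|\pi_l|\le\kappa^ln=O(n^{l/2})$. By Newton's identities,
\[
j!\,\sigma_j=\pi_1^j+\sum_{i<j}O(n^{(j-i)/2})\,\pi_1^i\qquad(j\le t).
\]
Hence $\pi_1/\sqrt n$ is a root of a monic polynomial of degree $t$ with bounded coefficients.
\end{proof}

\begin{lemma}\label{count}
Let $1\le s<2t$ and let $\beta_1,\dots,\beta_s$ be integers. For $E\subseteq\{1,\dots,s\}$, put
\[
d_E=\gcd(\beta_j:\ j\in E),\qquad \Delta_E=n^{(s+|E|)/2-t}\,|G[d_E]|,
\]
where $d_\emptyset=0$. Then the equation $\beta_1w_1+\dots+\beta_sw_s=0$ has $O(\sum_E\Delta_E)$ solutions $(w_1,\dots,w_s)\in T^s$. The implied constant does not depend on the $\beta_j$, and $\Delta_\emptyset=O(n^{s/2})$.
\end{lemma}
\begin{proof}
By orthogonality, the number of solutions is
\[
\frac1{|G|}\sum_\chi\prod_{j=1}^s\chi^{\beta_j}(T).
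\]
Group the characters according to the set $E=\{j:\ \chi^{\beta_j}=1\}$. At most $|G[d_E]|$ characters give the set $E$. For each of them, a factor with $j\in E$ equals $\kappa n$, and every other factor is $O(\sqrt n)$ by Lemma~\ref{charbound}. Now use (\ref{order}).
\end{proof}

\begin{lemma}\label{kernel}
Let $M$ be a bounded nonzero integer.
\begin{enumerate}
\item[(1)] If no prime factor of $M$ exceeds $k_+$, then $|G[M]|=O(1)$.
\item[(2)] $|G[M]|=o(n^t)$.
\item[(3)] If $k_+=k_-$, then $|G[M]|=O(n^{5/4})$.
\item[(4)] If $k_+=k_-=k$ and $\lambda$ is an integer with $(t+1)\lambda=4kn+O(1)$, then $|G[M\lambda]|=o(n^{t/2+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $1\le m\le k_+$. The $\binom nt$ vectors of weight $t$ whose nonzero entries all equal $m$ lie in $\cB$, so they have distinct images in $mG$. Hence $|G[m]|\le|G|/\binom nt=O(1)$. The integer $|M|$ is a product of boundedly many such $m$.

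(2) and (3). The order of $G[M]$ divides $[t!\,V(n)]_P$, where $P$ is the set of prime factors of $M$. Apply Theorem~\ref{spart} and Lemma~\ref{roots}.

(4) By Lemma~\ref{roots} we can write $t!\,V=\ell h$ with $\ell,h\in\Z[X]$, where $h$ has degree at least $2$ and has neither a rational root nor a multiple root. Here $\deg\ell\le1$, and $\ell=1$ if $t$ is even. Write $(t+1)\lambda=4kn+c$, with $c$ bounded. A prime that divides both $4kn+c$ and $h(n)$ divides the bounded nonzero integer $(4k)^{\deg h}h(-c/4k)$. So the primes dividing both $M\lambda$ and $h(n)$ lie in a finite set $P$ that does not depend on $n$.

The order of $G[M\lambda]$ divides $\ell(n)h(n)$, and all of its prime factors divide $M\lambda$. By Theorem~\ref{spart}(2),
\[
|G[M\lambda]|\le|\ell(n)|\,[h(n)]_P=
\begin{cases}O(n^{5/4}),&\text{if $t$ is even};\\ O(n^{9/4}),&\text{if $t$ is odd}.\end{cases}
\]
Both bounds are $o(n^{t/2+1})$, since $t\ge3$ in the second case.
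\end{proof}

\subsection{$k_+>k_-$}
\begin{proposition}\label{prop1}
If $k_+>k_-$, then $\cB$ lattice tiles $\Z^n$ for only finitely many $n$.
\end{proposition}
\begin{proof}
Put $d=k_+-k_-$. Let $\Omega$ be the set of vectors in $[-k_+,k_+]^n\cap\Z^n$ of weight exactly $t$ that have at most one entry below $-k_-$ and at most $t-1$ entries above $k_-$. Since $t\ge2$ and $1\le d\le\kappa$,
\[
|\Omega|=(\kappa^t-d^t+td\kappa^{t-1})\binom nt\ge(\kappa^t+1)\binom nt.
\]
By (\ref{order}), there are at least $\binom nt-O(n^{t-1})$ pairs of distinct vectors $\mathbf{y},\mathbf{y}'\in\Omega$ with $\phi(\mathbf{y})=\phi(\mathbf{y}')$. We show that there are only $o(n^t)$.

For such a pair, consider the positions where both vectors are nonzero. Suppose that the vectors agree in $r_0$ of these positions and differ in $r_1$ of them. Then $\mathbf{y}-\mathbf{y}'$ has weight $s=2t-2r_0-r_1$.

Assume first that $r_1=0$. Then $\mathbf{y}-\mathbf{y}'$ has at most $2t$ nonzero entries, all in $[-k_+,k_+]$. At most $t$ of them are above $k_-$, and at most $t$ are below $-k_-$. Assign the former to a vector $\mathbf{x}$ and the latter to a vector $-\mathbf{x}'$. The remaining entries lie in $[-k_-,k_-]$ and can be shared between $\mathbf{x}$ and $-\mathbf{x}'$ so that both have weight at most $t$. Then $\mathbf{y}-\mathbf{y}'=\mathbf{x}-\mathbf{x}'$ with distinct $\mathbf{x},\mathbf{x}'\in\cB$. This contradicts the injectivity of $\phi$ on $\cB$.

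Hence $r_1\ge1$. Fix the list of the pairs of entries $(y_i,y_i')\ne(0,0)$; there are boundedly many such lists. The pair $(\mathbf{y},\mathbf{y}')$ is then determined by the $r_0$ positions of agreement and by a solution of an equation
\[
\beta_1a_{i_1}+\dots+\beta_sa_{i_s}=0.
\]
The $\beta_j$ are bounded and nonzero, and at most $r_1$ of them have absolute value greater than $k_+$. By Lemma~\ref{count}, it suffices to show that $n^{r_0}\Delta_E=o(n^t)$ for every $E$.
\begin{itemize}
\item If $E=\emptyset$, then $n^{r_0}\Delta_E=O(n^{r_0+s/2})=O(n^{t-r_1/2})$.
\item If $|\beta_j|\le k_+$ for some $j\in E$, then Lemma~\ref{kernel}(1) gives $n^{r_0}\Delta_E=O(n^{r_0+s-t})=O(n^{t-r_1})$.
\item Otherwise $1\le|E|\le r_1$, and Lemma~\ref{kernel}(2) gives $n^{r_0}\Delta_E\le|G[d_E]|=o(n^t)$.\qedhere
\end{itemize}
\end{proof}

\subsection{$k_+=k_-$}
Let $k_+=k_-=k$ and $q=2k+1$. Call $\mathbf{y}\in\Z^n$ \emph{large} if $\wt(\mathbf{y})\le t$, exactly one entry of $\mathbf{y}$ has absolute value in $[k+1,2k]$, and all other entries lie in $[-k,k]$. Let $N(g)$ be the number of large vectors $\mathbf{y}$ with $\phi(\mathbf{y})=g$. Counting all large vectors, we get
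\begin{equation}\label{mean}
\sum_{g\in G}N(g)=2kn\,|\cB(n-1,t-1,k,k)|=t|G|+O(n^{t-1}).
\end{equation}

Let $W$ be the set of elements of $G$ whose preimage in $\cB$ has weight exactly $t$. Then $|G\setminus W|=O(n^{t-1})$. To each $g\in W$ we attach the following data.
\begin{itemize}
\item Let $\mathbf{x}\in\cB$ be the preimage of $g$, with support $\{i_1,\dots,i_t\}$. Put $b_l=|x_{i_l}|$ and $w_l=x_{i_l}a_{i_l}\in T$. Thus $g=w_1+\dots+w_t$.
\item Let $\mathbf{y}_1,\dots,\mathbf{y}_N$ be the large preimages of $g$, where $N=N(g)$. Suppose that $\mathbf{y}_j$ has the entry $\pm A_j$ in position $i$, with $k<A_j\le2k$. Put $u_j=\pm a_i\in T$, with the same sign, and put $c_j=A_j(q-A_j)$. Thus $g-A_ju_j$ is a sum of at most $t-1$ elements of $T$.
\end{itemize}
We call $(b_1,\dots,b_t;A_1,\dots,A_N)$ the \emph{pattern} of $g$.

\begin{lemma}\label{link}
For every $g\in W$ there is an integer $f$ such that
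\begin{equation}\label{linkcount}
(t+1)f=2k(n-t)+\sum_{l=1}^tb_l-\sum_{j=1}^N(q-A_j)
\end{equation}
and
\begin{equation}\label{linksum}
\sum_{l=1}^t(2f+q-b_l)w_l+\sum_{j=1}^Nc_ju_j=0.
\end{equation}
\end{lemma}
\begin{proof}
For $\mathbf{y}\in\phi^{-1}(g)$, let
\[
D(\mathbf{y})=\{(i,u):\ 1\le i\le n,\ u\in J,\ \mathbf{y}-u\mathbf{e}_i\in\cB\}.
\]
Each element $g-ua_i$ has exactly one preimage in $\cB$. So the nonempty sets $D(\mathbf{y})$ partition the set of all $2kn$ pairs $(i,u)$. We compute the size of each part and the sum of $ua_i$ over it. If $D(\mathbf{y})\ne\emptyset$, then $\mathbf{y}$ arises from a vector of $\cB$ by changing one entry by at most $k$. There are three possibilities.
\begin{enumerate}
\item[(a)] $\mathbf{y}\in\cB$, so that $\mathbf{y}=\mathbf{x}$. As $\wt(\mathbf{x})=t$, the set $D(\mathbf{x})$ consists of the pairs $(i_l,u)$ with $u\in J$ and $|x_{i_l}-u|\le k$. For each $l$, these values of $u$ together with $0$ form an interval of $q-b_l$ integers with midpoint $x_{i_l}/2$. So there are $2k-b_l$ of them, and their sum is $(q-b_l)x_{i_l}/2$.
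\item[(b)] $\mathbf{y}$ has weight $t+1$ and all its entries lie in $[-k,k]$. Then $D(\mathbf{y})$ consists of the $t+1$ pairs $(i,y_i)$ with $y_i\ne0$, and the sum of $ua_i$ over them is $g$. Let $f$ be the number of such vectors $\mathbf{y}$.
\item[(c)] The changed entry lies outside $[-k,k]$. It was then nonzero before the change, so $\mathbf{y}$ is one of the large vectors $\mathbf{y}_j$. If its entry $\pm A_j$ is in position $i$, then $D(\mathbf{y}_j)$ consists of the pairs $(i,\pm u)$ with $A_j-k\le u\le k$. There are $q-A_j$ of them, and they contribute $(c_j/2)u_j$ to the sum.
\end{enumerate}
Adding the sizes gives (\ref{linkcount}). Since $J=-J$, the sum of $ua_i$ over all pairs $(i,u)$ is $0$. Doubling this sum and using $g=w_1+\dots+w_t$ gives (\ref{linksum}).
\end{proof}

There are boundedly many patterns with $N\le t$. By (\ref{linkcount}), the pattern determines $f$, and hence all coefficients of (\ref{linksum}).

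\begin{lemma}\label{patterns}
Fix a pattern $(b_1,\dots,b_t;A_1,\dots,A_N)$, and let $R$ be the number of elements of $W$ with this pattern.
\begin{enumerate}
\item[(1)] If $N<t$, then $R=o(n^t)$.
\item[(2)] Let $N=t$ and $b_1=\dots=b_t$. If $A_1,\dots,A_t$ are all equal to a prime $p$, then $R=o(n^t)+O(n^{t-1}|G[p]|)$. Otherwise $R=o(n^t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $R>0$. Put $\lambda_l=2f+q-b_l$. By (\ref{linkcount}), $(t+1)\lambda_l=4kn+O(1)$. We shall apply Lemma~\ref{count} to equations with $s\le2t-1$ terms, for which $\Delta_\emptyset=O(n^{t-1/2})$. For nonempty $E$, Lemma~\ref{kernel} gives $\Delta_E=o(n^t)$ in each of the following situations.
\begin{enumerate}
\item[(i)] $d_E$ is bounded and has no prime factor greater than $k$. Then $\Delta_E=O(n^{t-1})$.
\item[(ii)] $|E|\le2t-2$ and $d_E$ divides some $c_j$. Then $\Delta_E=O(n^{t-3/2}\cdot n^{5/4})=O(n^{t-1/4})$.
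\item[(iii)] $|E|\le t-1$ and $d_E$ divides a number $M\lambda$ as in Lemma~\ref{kernel}(4). Then $\Delta_E\le n^{t/2-1}\cdot o(n^{t/2+1})=o(n^t)$.
\end{enumerate}

\textbf{Case 1: $N<t$ and the $b_l$ are not all equal.}

Equation (\ref{linksum}) has $s=t+N\le2t-1$ terms, and a solution determines $g=w_1+\dots+w_t$. Let $E$ be a nonempty set of its terms. If $E$ contains terms $\lambda_lw_l$ and $\lambda_mw_m$ with $b_l\ne b_m$, then $d_E$ divides $b_l-b_m$, and (i) applies. Otherwise $E$ omits one of the first $t$ terms, so $|E|\le2t-2$. If $E$ contains a term $c_ju_j$, then (ii) applies. If it does not, then $|E|\le t-1$ and (iii) applies. Hence $R=o(n^t)$.

\textbf{Case 2: $N\le t$ and $b_1=\dots=b_t$.}

All the $\lambda_l$ have a common value $\lambda$, and (\ref{linksum}) becomes
\begin{equation}\label{diag}
\lambda g+c_1u_1+\dots+c_Nu_N=0.
\end{equation}
If $N=0$, then $R\le|G[\lambda]|=o(n^{t/2+1})=o(n^t)$.

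Let $N\ge1$. Only $O(n^{t-1})$ large vectors have weight less than $t$. So, apart from $O(n^{t-1})$ elements $g$, we can write
\[
g=A_1u_1+w_1'+\dots+w_{t-1}'\qquad\text{with }w_l'\in T.
\]
We substitute this in (\ref{diag}). The two terms that involve $u_1$ merge, and we obtain
\begin{equation}\label{short}
\beta u_1+\lambda w_1'+\dots+\lambda w_{t-1}'+c_2u_2+\dots+c_Nu_N=0,
\end{equation}
where $\beta=\lambda A_1+c_1=A_1(\lambda+q-A_1)$. This equation has $s=t+N-1\le2t-1$ terms, and a solution determines $g$.

Let $E$ be a nonempty set of its terms. If $E$ consists of the first term alone, or only of terms $\lambda w_l'$, then (iii) applies. Any other $E$ contains a term $c_ju_j$, or contains both $\beta u_1$ and a term $\lambda w_l'$. In the latter event $d_E$ divides $\beta-\lambda A_1=c_1$. So (ii) applies unless $|E|=2t-1$. In particular $R=o(n^t)$ if $N<t$, which completes the proof of (1).

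It remains to consider $N=t$ and the set $E$ of all $2t-1$ terms. Here $\Delta_E=n^{t-1}|G[d_E]|$, and $d_E$ divides $c_j=A_j(q-A_j)$ for every $j$. If $d_E$ has no prime factor greater than $k$, then (i) applies. Otherwise let $p>k$ be a prime factor of $d_E$. Since $1\le q-A_j\le k$ and $A_j\le2k<2p$, we have $A_j=p$ for all $j$. By Lemma~\ref{kernel}(1),
\[
|G[d_E]|\le|G[p]|\,|G[q-p]|=O(|G[p]|).
\]
This proves (2).
\end{proof}

\begin{proposition}\label{prop2}
If $k_+=k_-$, then $\cB$ lattice tiles $\Z^n$ for only finitely many $n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{patterns}(1), only $o(n^t)$ elements $g\in G$ have $N(g)<t$. Equation (\ref{mean}) then gives
\[
\sum_{g:\,N(g)>t}(N(g)-t)=\sum_{g:\,N(g)<t}(t-N(g))+O(n^{t-1})=o(n^t).
\]
So $N(g)=t$ for all but $o(n^t)$ elements of $G$.

Let $1\le b\le k$. Exactly $2^t\binom nt$ elements of $W$ have $b_1=\dots=b_t=b$, and all but $o(n^t)$ of them have $N(g)=t$. Hence, for large $n$, some pattern $(b,\dots,b;A_1,\dots,A_t)$ occurs at least $cn^t$ times, where $c>0$ is a constant. By Lemma~\ref{patterns}(2), this pattern is $(b,\dots,b;p_b,\dots,p_b)$ for a prime $p_b$ with $k<p_b\le2k$, and
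\begin{equation}\label{bigkernel}
|G[p_b]|\ge c'n
\end{equation}
for a constant $c'>0$.

If $k=1$, then $p_1=2$. But $|G|=\sum_{j=0}^t2^j\binom nj$ is odd, which contradicts (\ref{bigkernel}).

Let $k\ge2$. If $p_1\ne p_2$, then $|G[p_1p_2]|=|G[p_1]|\,|G[p_2]|\ge(c'n)^2$, contrary to Lemma~\ref{kernel}(3). So $p_1=p_2=p$, and both patterns $(1,\dots,1;p,\dots,p)$ and $(2,\dots,2;p,\dots,p)$ occur. Subtracting their equations (\ref{linkcount}), we find that $t+1$ divides $t$. This is a contradiction.
\end{proof}

\subsection{Effectivity}
The only ineffective ingredient above is Theorem~\ref{spart}(2), which enters through parts (3) and (4) of Lemma~\ref{kernel}. The proof of Proposition~\ref{prop1} does not use these parts. When $t=2$, the proof of Proposition~\ref{prop2} can avoid the ineffective estimate as follows.

First, part (4) now asserts that $|G[M\lambda]|=o(n^2)$. In its proof we have $\ell=1$, so Theorem~\ref{spart}(1) suffices.

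Second, part (3) is used in situation (ii) of Lemma~\ref{patterns}. For $k<A\le2k$ and $i\ne j$, the identity
\[
A\mathbf{e}_i-A\mathbf{e}_j=\bigl(k\mathbf{e}_i+(k-A)\mathbf{e}_j\bigr)-\bigl((k-A)\mathbf{e}_i+k\mathbf{e}_j\bigr)
\]
expresses $A\mathbf{e}_i-A\mathbf{e}_j$ as a difference of two distinct vectors of $\cB$. So $Aa_1,\dots,Aa_n$ are distinct, and $|G[A]|\le|G|/n=O(n)$. By Lemma~\ref{kernel}(1) it follows that $|G[c_j]|=O(n)$, which is enough for (ii).

Finally, part (3) is used to exclude $|G[p_1p_2]|\ge(c'n)^2$. For $t=2$ this also follows from Lemma~\ref{kernel}(2).

Thus, if $k_+>k_-$ or $t=2$, every $o(\cdot)$ above saves a power of $n$ with effectively computable constants. Together with Propositions~\ref{prop1} and~\ref{prop2}, this proves Theorem~\ref{mainthm}.

\end{document}
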